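# Exact vortex lattice ground states of a *d*-wave superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the vortex ground state of the two-component Ginzburg-Landau theory of a $d$-wave superconductor near $H_{c2}$ without assuming that the vortices form a Bravais lattice. The competitors are all periodic states, with any cell and any number of flux quanta. In a range of temperatures below $T_c$ the minimizer is an oblique lattice aligned with the crystal axes, for every mixing parameter $0<\epsilon<1$ and every $\kappa>1/\sqrt2$. In a high-field regime it is exactly square near $\epsilon=1/2$, but not square near $\epsilon=n/\sqrt{n^2+3}$ for any $n\ge2$. These results follow from a proof that vortex crystallization survives arbitrary small anisotropic changes of the quartic interaction.

## I. INTRODUCTION

In a $d$-wave superconductor, gradients of the order parameter induce an $s$-wave component. The vortices thereby acquire a fourfold structure, which competes with the sixfold packing favored by their repulsion. The shape of the flux lattice is thus a probe of the pairing state.

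Franz, Kallin, Soininen, Berlinsky and Fetter [1] studied this competition in Ginzburg-Landau (GL) theory, using a Gaussian trial function and centered rectangular cells. They found an oblique lattice with a double-peaked $\mu$SR line, which becomes square as the mixing grows and then stays square. Affleck, Franz and Amin [2] treated the London regime. Chang *et al.* [3], Ichioka *et al.* [4], Park and Huse [5], and Klironomos and Dorsey [6] refined the shape and orientation of the lattice, and Speight and Winyard [7] optimized periodic cells numerically. None of these calculations excludes all large cells, twinned textures or polycrystals.

For a conventional superconductor this gap was closed only recently. OpenAI [8] constructed a sharp Fourier certificate for the triangular lattice. From it Di Fratta and Slastikov [9] and Cheng [10] obtained the Abrikosov bound for any number of flux quanta, and Cheng classified the cases of equality. Their arguments use an isotropic interaction and do not extend by continuity. The triangular lattice can rotate freely, and a fourfold term fixes its orientation only at third order.

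Here we solve the anisotropic problem in two regimes. Section II reduces the GL energy to a quartic form. In Section III we prove that every form close to the isotropic one is minimized by a Bravais lattice. The bound is built around a local lattice orientation, in the spirit of Theil's crystallization proof [11]. Section IV identifies the minimizers: oblique near $T_c$, and square or not square at high fields, depending on the mixing. Section V summarizes the results and their limits.

## II. GINZBURG-LANDAU THEORY NEAR $H_{c2}$

### A. Linearized GL equations

We use the free energy density of Ref. [1],

$$f=\alpha_s|s|^2+\alpha_d|d|^2+\gamma(|\Pi s|^2+|\Pi d|^2)+\gamma_v[(\Pi_ys)^*\Pi_yd-(\Pi_xs)^*\Pi_xd+{\rm c.c.}]+f_4+\frac{h^2}{8\pi},$$

$$f_4=\beta_1|s|^4+\beta_2|d|^4+\beta_3|s|^2|d|^2+\beta_4(s^{*2}d^2+{\rm c.c.}).$$

Here $\alpha_{s,d}=T-T_{s,d}$, $T_s<T_d$, $\beta_2>0$ and $0<\epsilon=\gamma_v/\gamma<1$. In a uniform field $H$ the quadratic part acts on $(d,s)$ as $\alpha_d+\hbar\omega_c(\mathcal H+\frac12)$, where

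$$\mathcal H=a^\dagger a+\frac\epsilon2(a^{\dagger2}+a^2)\sigma_x+\frac{1-\sigma_z}{2\nu},\qquad \nu=\frac{\hbar\omega_c}{T_d-T_s}.$$

On the line $H_{c2}(T)$ near $T_d$ one has $\nu\simeq2(T_d-T)/(T_d-T_s)$.

Let $\Phi=(\Phi_d,\Phi_s)$ be the ground state of $\mathcal H$. The last term of $\mathcal H$ is nonnegative and commutes with $a^\dagger a$. Since $\epsilon<1$, multiplying the eigenvalue equation by powers of $a^\dagger a$ bounds every moment of $\Phi$ uniformly in $\nu$. Expansions of $\Phi$ in norm therefore hold in every Schwartz seminorm.

We need two limits. In both, the lowest level is simple and $\Phi$ is real, with $\Phi_d$ built from the oscillator levels $4n$ and $\Phi_s$ from the levels $4n+2$.

As $\nu\to0$ the $s$ component is expelled and the lowest level stays isolated. The highest level reached at each order of perturbation theory obeys $\Phi_s=-(\epsilon\nu/2)a^{\dagger2}\Phi_d$ and $a^\dagger a\Phi_d=(\epsilon^2\nu/4)a^{\dagger4}\Phi_d$. Hence

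$$\Phi_d=\sum_n\frac{c^n}{n!}[1+O(\nu)]\,a^{\dagger4n}|0\rangle,\qquad c=\frac{\epsilon^2\nu}{16},\tag{1}$$

and level $4n+2$ enters $\Phi_s$ at order $\nu^{n+1}$.

As $\nu\to\infty$ the combinations $d\pm s$ decouple. Their ground states are oppositely squeezed Gaussians $\varphi_\pm$ of equal energy. Since $\langle\varphi_+|\varphi_-\rangle>0$, the $1/\nu$ term selects $\Phi_d\pm\Phi_s\to\varphi_\pm$.

### B. Periodic states and the Abrikosov energy

We give one flux quantum unit area, identify the plane with $\mathbb C$, and write $[k,z]={\rm Im}\,\bar kz$. Lowest Landau level (LLL) functions are $u=F(z)e^{-\pi|z|^2/2}$ with $F$ entire. The magnetic translations are $(U_ku)(z)=e^{i\pi[k,z]}u(z-k)$.

A *periodic state* is an LLL function with spatial mean $\langle|u|^2\rangle=1$ that is an eigenfunction of $U_k$ for all $k$ in some lattice. If that lattice $\Lambda$ has unit cell area, we call $u$ a *lattice state*. Its zeros then form a translate of $\Lambda$. From now on $\Lambda$ always has unit cell area.

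Set $\rho_k=\langle\bar u\,U_ku\rangle$, so that $\rho_0=1$. For a lattice state $|\rho_k|$ is one on $\Lambda$ and zero elsewhere.

The periodic solutions of the linearized equations are multiples of $\Phi\otimes u$, where $u$ describes the guiding center. A plane wave factorizes into $U_k$ and an oscillator displacement. The Fourier coefficients of $s^*d$ are therefore $\rho_kF_{sd}$, with

$$F_{sd}=\langle\Phi_s|e^{\zeta a^\dagger-\bar\zeta a}|\Phi_d\rangle,\qquad\zeta=\sqrt\pi\,k,$$

and similarly for the other products.

The current is obtained by symmetrizing the velocity $a+\epsilon\sigma_xa^\dagger$ with the displacement, which gives the bracket in

$$M=\frac2\zeta\left[-\partial_{\bar\zeta}(F_{dd}+F_{ss})+\epsilon\,\partial_\zeta(F_{sd}+F_{ds})\right].\tag{2}$$

Because $\Phi$ is an exact eigenstate, the current is conserved. The bracket is thus divisible by $\zeta$, and $M$ is a real even Schwartz function. By Ampère's law the screening field $h_s$ has coefficients $-(2\pi\hbar\omega_c/H)M\rho_k$. This includes $k=0$, since $M(0)=2\,\partial E/\partial(\hbar\omega_c)$, where $E$ is the lowest eigenvalue of the quadratic part.

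To leading order in $H_{c2}-H$, the Gibbs energy relative to the normal state is $E\langle|s|^2+|d|^2\rangle+\langle f_4\rangle-\langle h_s^2\rangle/8\pi$ [1]. Its minimum over the amplitude is $-E^2/(4\beta_2Q_g)$, where

$$Q_g(u)=\sum_kg(k)|\rho_k|^2,$$

$$g=F_{dd}^2+\frac{\beta_1F_{ss}^2+\beta_3F_{ss}F_{dd}+2\beta_4{\rm Re}F_{sd}^2}{\beta_2}-\frac{M^2}{2\kappa^2},\tag{3}$$

and $\kappa^2=\beta_2H^2/\pi(\hbar\omega_c)^2$ is the usual GL parameter. The kernel $g$ has the symmetry of the square. A *ground state* is a minimizer of $Q_g$ among all periodic states on all cells.

## III. WEAK ANISOTROPY: CRYSTALLIZATION OF THE VORTICES

Let $g_0=e^{-\pi|k|^2}$ and $I(\Lambda)=\sum_{k\in\Lambda}g(k)$. This section establishes the following statement, which assumes no rotational symmetry.

**Theorem.** *There is a neighborhood of $g_0$, among real even Schwartz functions, such that for every $g$ in it and every periodic state $u$,*

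$$Q_g(u)\ge\min_\Lambda I(\Lambda).$$

*Equality holds exactly when $u$ is a lattice state whose lattice minimizes $I$.*

We write $|\phi|_*$ for a Schwartz seminorm of sufficiently high order, since each step loses only finitely many derivatives. We put $\eta=|g-g_0|_*$. Constants $C$ do not depend on $g$, on $u$ or on its cell.

### A. The isotropic problem

Let $\|v\|^2=\int|v|^2(1+|z|)^{-10}$. For LLL functions of polynomial growth, define the distribution $\rho[v,v'](k)=\int\bar v\,U_kv'$, and write $\rho[v]=\rho[v,v]$. On the LLL the operator $\int\phi(k)U_k\,dk$ has a Schwartz kernel, so

$$|\rho[v,v'](\phi)|\le C|\phi|_*\|v\|\,\|v'\|.\tag{4}$$

For a periodic state $\rho=\sum\rho_k\delta_k$.

We use the transform $\hat\phi(x)=\int\phi(k)e^{2\pi i[x,k]}dk$. It is an involution and commutes with area-preserving linear maps. The transform of $\bar vv'$ is $e^{-\pi|k|^2/2}\rho[v,v']$, up to reflection.

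Moyal's identity [12], combined with $U_xU_kU_x^{-1}=e^{2\pi i[x,k]}U_k$, shows that

$$\Xi(k,q)=\rho(k+q/2)\,\bar\rho(k-q/2)\quad\text{equals its own transform in }k.\tag{5}$$

This extends from square-integrable $v$ to polynomial growth by replacing $F(z)$ with $F(tz)$ and letting $t\uparrow1$. The case $q=0$ is the self-duality used in Refs. [9,10].

Call $\psi$ *null* if $\hat\psi=-\psi$. Then $Q_\psi=0$, and the sum of $\psi$ over any $\Lambda$ vanishes.

Let $\Lambda_\triangle$ be generated by $\ell$ and $\ell e^{i\pi/3}$, with $\ell^2=2/\sqrt3$. The function $N=|k|^2/\ell^2$ is an integer on $\Lambda_\triangle$. Put $\beta_\triangle=\sum_{\Lambda_\triangle}g_0$. We take two results from the literature.

1. There is a real radial Schwartz function $f_0$ such that $g_0-f_0$ and $\hat f_0$ vanish on $\Lambda_\triangle\setminus\{0\}$ and are both at least $a_0e^{-17\pi N/50}{\rm dist}(N,\mathcal N)^2$. Here $a_0>0$ and $\mathcal N$ is a set of positive integers. This is statement (G) of Ref. [10], derived in its Proposition 4.3 from estimates of the computer-assisted construction [8].
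2. Given this, a periodic state with $Q_{g_0}=\beta_\triangle$ is a triangular lattice state (Ref. [10], Theorem 1.2).

Set $p=g_0-f_0+\hat f_0$. Then $g_0-p$ is null, and hence $p(0)=\beta_\triangle$. Take a radial cutoff $\chi_0$, equal to one for $|k|\le\frac14$ and zero for $|k|\ge\frac12$, and define

$$P_0=\chi_0\sqrt{p/\beta_\triangle},\qquad P=c_0(1-\chi_0^2)\,(e^{-N}\sin\pi N,\;p).$$

The function $P$ has two components. For small $c_0$, the remainder $p_1=p-\beta_\triangle P_0^2-|P|^2$ is nonnegative. It vanishes near the origin and on the circles through the points of $\Lambda_\triangle$.

For any $\delta>0$ there is a smooth radial $R$ of compact support, vanishing on $\Lambda_\triangle$, with

$$|p_1-R^2|_*\le\delta.\tag{6}$$

Indeed, take a wide cutoff $\chi_1$, and let $G$ be the product of $N-n$ over the lattice norms $n\ge0$ in its support. Then $p_1/G^2$ is smooth there, and $R=\chi_1G\,(p_1/G^2+\delta')^{1/2}$ works for small $\delta'$.

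Finally, define the local fields

$$W_\phi(z)=\rho[v]\big(\phi\,e^{2\pi i[z,\cdot]}\big),\qquad Y=W_{P_0}-1.$$

Fix a smooth real even $\chi$, supported in $|q|\le\frac14$, with $\chi(0)=1$ and $\Omega=\hat\chi\ge0$. Being analytic, $\Omega$ is positive almost everywhere. Since $\chi/P_0$ is smooth, there is a fixed Schwartz function $\Omega_1$ with

$$\Omega*|v|^2=1+\Omega_1*Y.\tag{7}$$

### B. States with vanishing local fields

Let $\mathcal M_0$ be the four-dimensional manifold of triangular lattice states. Its coordinates are a phase, a translation and an orientation.

**Lemma 1.** *If $v$ has polynomial growth and $Y=W_P=0$, then $v\in\mathcal M_0$.*

*Proof.* The hypotheses say that $\rho=\delta_0$ for $|k|<\ell$, that $e^{2\pi iN}\rho=\rho$, and that $p\rho=0$ away from the origin. By (7), $v$ is bounded.

Since $N(k+q/2)-N(k-q/2)=[k,\sqrt3\,iq]$, multiplication by $e^{2\pi i[k,\sqrt3iq]}$ leaves $\Xi$ unchanged. By (5), so does the translation $k\to k\pm\sqrt3\,iq$. Therefore, if $a$ and $b$ lie in the support $S$ of $\rho$, so do $a\pm\sqrt3\,i(a-b)$ and $b\pm\sqrt3\,i(a-b)$.

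The function $N$ is an integer on $S$, so the parallelogram law gives $6N(a-b)\in\mathbb Z$. Hence $\sqrt3\,a\cdot b\in\frac16\mathbb Z$ for all $a,b\in S$.

An LLL function cannot have constant nonzero modulus, so $S$ contains some $a\ne0$. Taking $b=0$ shows that it also contains $\sqrt3\,ia$. The integrality of scalar products with these two vectors confines $S$ to a lattice.

The bounded function $|v|^2$ is thus periodic. Entire functions of equal modulus are proportional, so $v$ is a periodic state. It has $Q_{g_0}=Q_p=p(0)=\beta_\triangle$, and result 2 applies. ∎

**Lemma 2.** *Let $m\in\mathcal M_0$, let $V$ be an LLL function of polynomial growth, and put $\rho'=\rho[m,V]+\rho[V,m]$. If $P_0\rho'=P\rho'=0$, then $V$ is tangent to $\mathcal M_0$ at $m$.*

*Proof.* Write $\xi=\rho[m,V]$ and $\xi^*(k)=\overline{\xi(-k)}=\rho[V,m]$. For $\lambda$ in the lattice of $m$, let $U_\lambda m=\varepsilon_\lambda m$. Then

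$$\xi(k+\lambda)=\varepsilon_\lambda e^{-i\pi[\lambda,k]}\xi(k),\qquad\xi^*(k+\lambda)=\varepsilon_\lambda e^{i\pi[\lambda,k]}\xi^*(k).$$

On $|k|<\ell$ we have $\rho'=0$. There $\xi^*=-\xi$, and

$$\rho'(k+\lambda)=-2i\varepsilon_\lambda\sin(\pi[\lambda,k])\,\xi(k).\tag{8}$$

Let $0<|k|\le\ell/\sqrt3$, which covers the Voronoi cell apart from its center. Choose a shortest $\lambda$ such that $-\lambda$ makes an angle between $30^\circ$ and $60^\circ$ with $k$. Then $|k+\lambda|<\ell$ and $0<|[\lambda,k]|\le\frac23$, so $\xi$ vanishes near $k$. Thus $\xi$ is supported on the lattice.

Near $k=0$, Eq. (8) and $\sin(\pi N)\rho'=0$ give $(2\lambda\cdot k+|k|^2)[\lambda,k]\,\xi=0$ for each shortest $\lambda$. Combining $\pm\lambda$ yields ${\rm Im}(\bar\lambda^2k^2)\,\xi=0$, and two directions then give $k^2\xi=\bar k^2\xi=0$.

So near the origin $\xi$ is a combination of $\delta_0$, $\partial\delta_0$, $\bar\partial\delta_0$ and $\partial\bar\partial\delta_0$. The condition $\xi^*=-\xi$ leaves four real parameters. These determine $\xi$, hence $\bar mV$, hence $V$. The tangent space already supplies four independent solutions. ∎

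### C. Distance from the strained lattices

Write nearby lattices as $L_we^{i\theta}\Lambda_\triangle$, with $L_wz=(z+w\bar z)/\sqrt{1-|w|^2}$ and $\theta$ taken modulo $\pi/3$. For $g=g_0$,

$$I=\beta_\triangle+\mu|w|^2+O(|w|^3),\qquad\mu=\sum_{\Lambda_\triangle}(t^2-2t)e^{-t}>0,\qquad t=\pi|k|^2.$$

The implicit function theorem gives a strain $w(\theta)$, of size $O(\eta)$ in $C^2$, at which $\partial_wI=0$. Call the resulting lattice $\Lambda_\theta$, and put $e(\theta)=I(\Lambda_\theta)$ and $e_*=\min e$. Since $|e''|\le C\eta$,

$$e-e_*\le C\eta,\qquad e'^2\le C\eta\,(e-e_*).\tag{9}$$

Let $\mathcal M$ be the manifold of lattice states of the $\Lambda_\theta$. Put $P_\theta=P\circ L_{w(\theta)}^{-1}$ and $R_\theta=R\circ L_{w(\theta)}^{-1}$, both of which vanish on $\Lambda_\theta$.

The lattice states with $|w|$ at most a small constant form a compact manifold. They are Gaussian series whose derivatives with respect to the parameters grow at most as $|z|^2$. A variation that vanishes on a disk vanishes everywhere, so it moves no zero and is trivial. The manifold is therefore embedded in $L^2$ of any disk. For $m,m'\in\mathcal M$ and the disk $B'$ of radius $\frac12$ about the origin, this gives

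$$|\theta-\theta'|+\sup_z\frac{|m-m'|(z)}{(1+|z|)^2}\le C\|m-m'\|_{L^2(B')}.\tag{10}$$

For a bounded LLL function $v$, let $m\in\mathcal M$ be a nearest point in $L^2(B)$, where $B$ is the unit disk. Let $\theta$ be its orientation. Define

$$\Delta_0=\|v-m\|_{L^2(B)},\qquad\Delta_1=\|v-m\|,\qquad\Delta=\Delta_1+\Delta_1^2,$$

$$\mathcal E=\int(1+|z|)^{-10}Y^2+\int\Omega\,|W_{P_\theta}|^2 .$$

For a periodic state we evaluate these on $u_x=U_x^{-1}u$, choosing the nearest point $m_x$ measurably and periodically up to phase. They become functions of $x$, as does $\theta$.

**Lemma 3.** *For small $\eta$, every periodic state obeys $\langle\Delta_0^2\rangle+\langle\Delta^2\rangle\le C\langle\mathcal E\rangle$.*

*Proof.* Equation (7) gives $\|v\|^2\le C(1+\mathcal E^{1/2})$. Treating $\Delta_1\le1$ and $\Delta_1>1$ separately, we obtain

$$\Delta^2\le C(\Delta_1^2+\mathcal E).\tag{11}$$

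Next, if $|x-y|\le1$, the fits $U_xm_x$ and $U_ym_y$ both approximate $u$ on a common disk of radius $\frac12$. Hence (10) bounds their difference, and also

$$|\theta(x)-\theta(y)|\le C[\Delta_0(x)+\Delta_0(y)].\tag{12}$$

Join $x$ to $x+z$ by $n=\lceil|z|\rceil$ equal steps. Summing the differences of successive fits gives

$$\|u_x-m_x\|_{L^2(z+B)}\le C(1+|z|)^2\sum_{j=0}^n\Delta_0(x+jz/n).$$

The mean square over $x$ is at most $C(1+|z|)^6\langle\Delta_0^2\rangle$. Integrating against $(1+|z|)^{-10}$,

$$\langle\Delta_1^2\rangle\le C\langle\Delta_0^2\rangle.\tag{13}$$

It now suffices to show that for each $\delta_1>0$ there is $C_1$ such that, for small $\eta$ and all bounded $v$,

$$\Delta_0\le C_1\mathcal E^{1/2}+\delta_1\Delta_1.\tag{14}$$

Indeed, averaging the square of (14) and using (13) with small $\delta_1$ gives $\langle\Delta_0^2\rangle\le C\langle\mathcal E\rangle$. Then (11) and (13) finish the proof.

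We prove (14) by the usual compactness argument. If it fails, there are $g_n\to g_0$ and $v_n$ with $\Delta_0>n\mathcal E^{1/2}+\delta_1\Delta_1$. Since $\Delta_0\le C(1+\mathcal E^{1/4})$, the $\Delta_0$ are bounded and $\mathcal E\to0$.

The functions $V_n=(v_n-m_n)/\Delta_0$ satisfy $\|V_n\|\le1/\delta_1$. Along a subsequence $m_n\to m\in\mathcal M_0$, $\Delta_0\to\Delta_\infty$, and $V_n\to V$ locally uniformly with a common polynomial bound. The associated distributions $\rho$ converge, and $\|V\|_{L^2(B)}=1$.

If $\Delta_\infty>0$, Fatou's lemma shows that $v=m+\Delta_\infty V$ has $Y=W_P=0$. By Lemma 1 it lies in $\mathcal M_0$. But its distance from $\mathcal M_0$ is $\Delta_\infty$, a contradiction.

If $\Delta_\infty=0$, note that $Y$ and $W_{P_\theta}$ vanish exactly on $m_n$. Dividing the fields of $v_n$ by $\Delta_0$ therefore gives $P_0\rho'=P\rho'=0$ in the limit. By Lemma 2, $V$ is tangent to $\mathcal M_0$. But each $V_n$ is normal to $\mathcal M$ in $L^2(B)$, because $m_n$ is a nearest point, and the tangent spaces converge. So $V$ is also normal, again a contradiction. ∎

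The constant in Lemma 3 does not involve $R$ or $\delta$.

### D. Lower bound for the energy

For each $\theta$ put

$$G_\theta=g-e(\theta)P_0^2-|P_\theta|^2-R_\theta^2-(g_0-p)\circ L_{w(\theta)}^{-1}.$$

Its sum over $\Lambda_\theta$ is zero. The gradient of its lattice sum under area-preserving deformations equals that of $I$, and so is $O(|e'|)$. By (6), $G_\theta$ and its $\theta$ derivative are bounded by a quantity of the form

$$\eta'=C\delta+C_R\,\eta,$$

where only $C_R$ depends on $R$.

The Appendix shows that such a function splits into three parts, which gives

$$g=e(\theta)P_0^2+|P_\theta|^2+R_\theta^2+\sum_{i,j}r_{ij}b_ib_j+\tau+\psi.\tag{15}$$

Here the $b_i$ are trigonometric functions vanishing on $\Lambda_\theta$, and $r_{ij}=r_{ji}=O(\eta')$. The function $\tau$ vanishes on $\Lambda_\theta$ and is $O(|e'|)$, and $\psi$ is null. Each term has $\theta$ derivative $O(\eta')$.

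We turn (15) into a local energy density. With $q=k-k'$ and $k_0=(k+k')/2$, let

$$\begin{aligned}K_\theta(k,k')=\chi(q)\Big[&e(\theta)P_0(k)P_0(k')+P_\theta(k)\cdot P_\theta(k')+R_\theta(k)R_\theta(k')\\&+\sum r_{ij}(k_0)b_i(k)b_j(k')+\tau(k_0)+\psi(k_0)\Big].\end{aligned}$$

The last three terms depend on a basis of $\Lambda_\theta$. We average them over the six lifts of $\theta$, so that $K_\theta$ has period $\pi/3$.

Write $B_K(v)$ for the pairing of $K$ with $\rho[v]\otimes\bar\rho[v]$. For a periodic state,

$$B_K(u_x)=\sum_{k,k'}K(k,k')\rho_k\bar\rho_{k'}e^{2\pi i[x,q]}.$$

Since $K_\theta(k,k)=g(k)$, we have $\langle B_{K_\theta}(u_x)\rangle=Q_g(u)$ for every fixed $\theta$.

The main step is to replace the fixed $\theta$ by the local orientation $\theta(x)$. The difference $K_\theta-K_0$ is even in $q$ and vanishes at $q=0$. Taylor's formula in $q$, followed by a cutoff, therefore gives

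$$K_\theta-K_0=\sum_{a=1,i}\big(1-e^{2\pi i[a,q]}\big)K^a_\theta .$$

Each $K^a_\theta$ vanishes at $q=0$ and for $|q|\ge\frac12$, and has $\theta$ derivative $O(\eta')$. Shifting $x$ by $a$ in the mean,

$$\langle B_{K_{\theta(x)}}(u_x)\rangle-Q_g(u)=\sum_a\Big\langle B_{K^a_{\theta(x)}-K^a_{\theta(x-a)}}(u_x)\Big\rangle.$$

These kernels give zero on every state in $\mathcal M$, because distinct lattice points are more than $\frac12$ apart. By (4), $\rho[u_x]-\rho[m_x]$ is $O(\Delta)$. Each term on the right is thus at most $C\eta'|\theta(x)-\theta(x-a)|(\Delta+\Delta^2)$. Using (12) and the boundedness of $\theta$,

$$Q_g(u)\ge\langle B_{K_{\theta(x)}}(u_x)\rangle-C\eta'\langle\Delta_0^2+\Delta^2\rangle.\tag{16}$$

We now estimate the six terms of $B_{K_{\theta(x)}}(u_x)$.

- The first is $e(\theta)\int\Omega(1+Y)^2$. The part with $e_*$ has mean $e_*(1+\langle Y^2\rangle)$, since $\langle Y\rangle=0$. The rest is at least $(e-e_*)(1-C\Delta)\ge\frac34(e-e_*)-C\eta\Delta^2$, by (9).
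- The second is $\int\Omega|W_{P_\theta}|^2$.
- The third is $\int\Omega W_{R_\theta}^2\ge0$.
- The fourth kernel vanishes if either argument lies in $\Lambda_\theta$. Its contribution is quadratic in $\rho[u_x]-\rho[m_x]$, and so is $O(\eta'\Delta^2)$.
- The fifth vanishes on $m_x$. Its modulus is at most $C|e'|(\Delta+\Delta^2)\le\frac14(e-e_*)+C\eta\Delta^2$, by (9).
- The sixth is identically zero, by (5).

Inserting these in (16), we find, with a fixed $c_1>0$,

$$Q_g(u)-e_*\ge c_1\langle\mathcal E\rangle+\tfrac12\langle e(\theta)-e_*\rangle-C\eta'\langle\Delta_0^2+\Delta^2\rangle.$$

Choose first $\delta$, and then $\eta$, so small that Lemma 3 absorbs the last term. This leaves, with a fixed $c_2>0$,

$$Q_g(u)-e_*\ge c_2\langle\Delta_0^2\rangle+\tfrac12\langle e(\theta)-e_*\rangle.\tag{17}$$

Applied to lattice states, (17) shows that $e_*=\min I$. If $Q_g(u)=e_*$, then $u$ coincides with an element of $\mathcal M$ on a disk, hence everywhere, and its lattice minimizes $I$. The theorem is proved.

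## IV. STRUCTURE OF THE VORTEX LATTICE

### A. Near $T_d$: the oblique lattice

Fix $\epsilon$, the $\beta_i$ and $\kappa>1/\sqrt2$, and divide $g$ by $1-1/2\kappa^2$. Then $g\to g_0$ as $\nu\to0$. By the theorem, it only remains to minimize $e(\theta)$.

By (1), the angular harmonic $4n$ of $F_{dd}$ first appears at order $\nu^{|n|}$. For $n\ge0$ these leading terms are generated by $e^{-t/2}e^{c\zeta^4}$, where $t=|\zeta|^2$.

Equation (2) gives the same leading terms for $M$. Indeed, $-(2/\zeta)\partial_{\bar\zeta}$ reproduces this function, while $F_{ss}$, $F_{sd}$ and $F_{ds}$ contribute to the harmonics $n\ge0$ only at higher order. The negative harmonics follow because $M$ is real. The terms of (3) containing $F_{ss}$ or $F_{sd}$ are also of higher order.

The leading terms of $g$ are therefore generated by $e^{-t}e^{2c\zeta^4}$ and its conjugate, whatever the values of $\kappa$ and the $\beta_i$.

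Work in the frame of the lattice, with $w'=we^{-2i\theta}$ and $y=ce^{4i\theta}$. Sums now run over $\zeta\in\sqrt\pi\Lambda_\triangle$. Sixfold symmetry reduces the strain energy at second order to

$$\mu|w'|^2-4\sigma\,{\rm Re}(y\bar w'),\qquad\sigma=\sum\zeta^6e^{-t}.$$

Thus $w'=w_1y+O(\nu^2)$, with $w_1=2\sigma/\mu\simeq15.69$. By stationarity the $O(\nu^2)$ correction changes $e$ only at order $\nu^4$.

Each power of $\nu$ carries at most one factor $e^{\pm4i\theta}$, and $e$ has period $\pi/3$. The first angular dependence is therefore $y^3$ and its conjugate:

$$e(\theta)={\rm const}+2\Theta c^3\cos12\theta+O(\nu^4),\tag{18}$$

with the remainder bounded in $C^2$. To find $\Theta$ we may set $\bar y=\bar w'=0$. It is the coefficient of $y^3$ in

$$\sum\exp[-t-w_1y\bar\zeta^2+2y(\zeta+w_1y\bar\zeta)^4],$$

namely

$$\Theta=\sum e^{-t}\Big[\tfrac43\zeta^{12}+w_1\zeta^6(16t-2t^2)+w_1^2(12t^2-8t^3+t^4)-\tfrac16w_1^3\bar\zeta^6\Big].\tag{19}$$

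The Appendix gives $\Theta/6\simeq-329$, so $\Theta$ is negative.

The symmetry of $g$ makes $e$ even with period $\pi/6$. By (18), its minima for small $\nu$ lie exactly at $\theta=0$ and $\pi/6$. At $\theta=0$ mirror symmetry makes $w$ real, with $w=w_1c+O(\nu^2)>0$.

We conclude that **for all sufficiently small $\nu$, the only ground states are the lattice states of one centered rectangular lattice and of its $90^\circ$ rotation.** The rectangular cell lies along the crystal axes and has side ratio $\sqrt3(1-w)/(1+w)$. The angle between the two equal primitive vectors is

$$\phi=\frac\pi3+\frac{\sqrt3\,\sigma}{8\mu}\epsilon^2\nu+O(\nu^2)\simeq\frac\pi3+1.70\,\epsilon^2\nu.\tag{20}$$

### B. Magnetic field distribution

The saddle points of $h_s$ in the triangular lattice are the three half-periods. They are nondegenerate, and inversion symmetry keeps them at the half-periods for small $\nu$.

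With a vortex at the origin, $\rho_k=1$ on $2\Lambda$ and $\rho_k=-1$ on the other three classes modulo $2\Lambda$. Let $S_j$ be the sum of $M$ over class $j$, where class 1 contains the basis vector along $x$. The fields at saddles 1 and 2 then differ by $2(S_2-S_1)$, in units of the mean screening field to leading order.

To first order the anisotropic parts of $(S_1,S_2,S_3)$ are $cX(1,-\frac12,-\frac12)$, where

$$X=\sum_{\rm class\ 1}e^{-t/2}\,{\rm Re}(2\zeta^4-w_1\zeta^2)\simeq-9.98+3.53-0.02.$$

The three numbers come from the shells $N=1,3,7$. The logarithmic $\mu$SR peak of the ground state thus splits in two, with separation

$$3c|X|\,|\langle h_s\rangle|\simeq1.2\,\epsilon^2\nu\,|\langle h_s\rangle|.$$

### C. High fields: the square lattice and its breakdown

Take the bond-model couplings of Ref. [1], $\beta_1=\beta_2=\beta_4=\beta_3/4$. Then $f_4=\frac12\beta_2(|d+s|^4+|d-s|^4)$. As $\nu,\kappa\to\infty$, the Gaussians $\varphi_\pm$ give

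$$g\to\tfrac12(g_0\circ Z+g_0\circ Z^{-1}),\qquad Z={\rm diag}(e^{b/2},e^{-b/2}),\qquad\tanh b=\epsilon.\tag{21}$$

Let $\mathcal L$ be the set of lattices for which $Z\Lambda$ and $Z^{-1}\Lambda$ are both triangular. If $\mathcal L$ is not empty, the theorem also holds near the kernel (21), with minimizers close to $\mathcal L$. The proof needs three changes.

1. Each member of $\mathcal L$ is a nondegenerate minimum of $I$. The two Hessians are nonnegative, and their null directions are the rotations conjugated by $Z$ and by $Z^{-1}$, which differ. So $\mathcal L$ is finite, and each member continues to a critical lattice through a linear map $L=1+O(\eta)$. These replace the $\Lambda_\theta$. The label $\theta$ becomes discrete, and $\tau=0$.

2. We replace $p$ by $\frac12(p\circ Z+p\circ Z^{-1})$. Each of $P_0$, $P$ and $R$ is replaced by the pair of its compositions with $Z^{\pm1}$, divided by $\sqrt2$, and $Y=W_{P_0}-P_0(0)$. The cutoffs in $q$ are narrowed so that (7) holds and their supports contain no nonzero lattice vector.

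3. The metaplectic operator of $Z$ [12] preserves polynomial growth, maps lattice states to lattice states, and composes $\rho$ with a squeeze. Lemmas 1 and 2 therefore apply in both squeezed frames. The first yields a lattice in $\mathcal L$. The second yields a deformation that is a rotation in both frames, so only phase and translation remain.

The estimates of Secs. III C and III D are otherwise unchanged.

The shear $(x_1,x_2)\to(x_1+2nx_2/\sqrt3,\,x_2)$ preserves $\Lambda_\triangle$. Its singular values are $e^{\pm b}$ with $\sinh b=n/\sqrt3$. Writing it as $O_1Z^2O_2$ with rotations $O_j$ shows that $ZO_2\Lambda_\triangle\in\mathcal L$. Thus $\mathcal L$ is nonempty at

$$\epsilon_n=\frac n{\sqrt{n^2+3}}=\frac12,\ \frac2{\sqrt7},\ \frac{\sqrt3}2,\ \dots$$

For $n=1$, consider the six lattice vectors with $N(Zk)=(3k_1^2+k_2^2)/2=1$. For these, $N(Z^{-1}k)=(k_1^2+3k_2^2)/2$ is at most 3 and is a triangular norm, so it equals 1 or 3. The vectors must be $(\pm1,\pm1)/\sqrt2$ and $(0,\pm\sqrt2)$.

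Hence $\mathcal L$ consists of one square lattice, with neighbors along the crystal diagonals. Its continuation is unique, so it inherits the symmetry of $g$ and does not move.

A square lattice in $\mathcal L$ has an orthonormal basis, and the values of $N(Zk)$ on the two basis vectors add up to $\sqrt3\cosh b=\sqrt{n^2+3}$. This must be an integer, which happens only for $n=1$.

We conclude that, **for each $n$, all ground states are Bravais lattices when $\nu$ and $\kappa$ are large enough, $\epsilon$ is near $\epsilon_n$, and the $\beta_i$ are near the bond values. For $n=1$ the lattice is exactly the diagonal square lattice. For $n\ge2$ it is not square.**

## V. SUMMARY AND DISCUSSION

The oblique lattice proposed in Ref. [1], with its orientation and split line shape, is the ground state among all periodic vortex arrangements in a range of temperatures below $T_d$. The square lattice has the same status on an open set of high-field parameters. The further conclusion of Ref. [1], that the lattice stays square at all larger mixing, does not hold in general.

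The theorem of Section III is not specific to $d$-wave pairing. It covers any model whose Abrikosov kernel is a small smooth perturbation of the isotropic one. Inequality (17) also bounds the mean square local distance from a perfect lattice by the excess energy, uniformly in the number of vortices.

As in Ref. [1], the energy is that of mean-field theory to leading order in $H_{c2}-H$. The proof rests on the computer-assisted certificate quoted in Sec. III A, which we have not rechecked. The compactness step gives no numerical size for the parameter ranges, and the transition region between the oblique and square phases remains open.

## APPENDIX: DECOMPOSITION OF THE KERNEL AND LATTICE SUMS

We first derive (15). An area-preserving linear map reduces the lattice to $\mathbb Z^2$. Let $G$ be a real even Schwartz function with $\sum_\lambda G(\lambda)=0$, and define its stress

$$X_{ij}(G)=\sum_\lambda\lambda_i\,\partial_jG(\lambda).$$

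The traceless part of $X$ is the gradient of the lattice sum under area-preserving deformations. Fix an even bump $\varphi$, equal to one near the origin and supported in $|k|<\frac14$.

With $e_i$ the unit vectors, the even functions

$$\tfrac12[\varphi(k-e_i)(k-e_i)_j-\varphi(k+e_i)(k+e_i)_j]$$

vanish on the lattice and have the four elementary matrices as stresses. A combination $\tau$ of them removes the traceless part of $X(G)$.

Poisson summation gives $\sum\hat\varphi(A\lambda)=1/\det A$ for $A$ near the identity. So the null function $\varphi-\hat\varphi$ has stress equal to the identity, and a multiple of it removes the trace. We may now assume $X(G)=0$.

Put

$$G_1(k)=\sum_\lambda\varphi(k-\lambda)\,[G(\lambda)+\nabla G(\lambda)\cdot(k-\lambda)].$$

Then $G-G_1$ vanishes to second order on the lattice. Moreover,

$$\hat G_1(x)=\hat\varphi(x)\sum_\lambda G(\lambda)e^{2\pi i[x,\lambda]}+\sum_j\widehat{k_j\varphi}(x)\sum_\lambda\partial_jG(\lambda)e^{2\pi i[x,\lambda]}.$$

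The sums over $\lambda$ are periodic in $x$. They vanish to second order at $x=0$, because $G$ is even and has zero sum and zero stress. Hence $r=G-G_1+\hat G_1$ vanishes to second order on the lattice, while $G-r=G_1-\hat G_1$ is null.

Taylor's formula and a periodic partition of unity give $r=\sum r_{ij}b_ib_j$, where the $b_i$ are the four functions $\sin2\pi k_j$ and $1-\cos2\pi k_j$. Every step is linear and continuous in $G$ and smooth in the basis. This proves (15) with the stated bounds.

We turn to the sums in (19). On shell $N$ one has $t=2\pi N/\sqrt3$. The shells $N=1,3,4$ have six points each, with $\zeta^6=t^3,-t^3,t^3$ respectively. The contributions per point are:

| Summand, times $e^{-t}$ | $N=1$ | $N=3$ | $N=4$ | Sum divided by 6 |
|---|---|---|---|---|
| $t^2-2t$ | 0.15694 | 0.00182 | 0.00009 | 0.1588 |
| $\zeta^6$ | 1.26885 | −0.02420 | 0.00152 | 1.2462 |
| $\zeta^{12}$ | 60.57 | 31.20 | 4.66 | 96.4 |
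| $\zeta^6(16t-2t^2)$ | 40.251 | 1.519 | −0.288 | 41.48 |
| $12t^2-8t^3+t^4$ | −1.3506 | 0.0965 | 0.0112 | −1.243 |

The remaining shells have $N\ge7$, so $e^{-t}<10^{-11}$, and contain at most $6N$ points each. Together they contribute less than one unit in the last digit of each sum. Thus $w_1\simeq15.69$ and

$$\Theta/6\simeq128.6+650.9-306.0-802.3\simeq-329.$$

The rounding error is of order one, so the sign is not affected.
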